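\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Levi Problem on Oeljeklaus-Toma Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E40, 32Q28, 32U10, 32J18}
\keywords{Levi problem, Oeljeklaus-Toma manifolds, plurisubharmonic exhaustion}

\begin{abstract}
We solve the Levi problem for domains with continuous boundary in Oeljeklaus-Toma manifolds of every dimension. Such a domain, if locally Stein, is either Stein or swept out by parallel complex lines with relatively compact images. No boundary regularity is needed when the underlying number field has one real place. An example in dimension eight shows that the classification can fail for arbitrary locally Stein domains.
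\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field with $s\geq1$ real places and $t\geq1$ complex places, and set $n=s+t$. Let $\sigma_1,\ldots,\sigma_s$ be the real embeddings, and let $\sigma_{s+1},\ldots,\sigma_n$ contain one embedding from each conjugate pair. Then $\Lambda=\sigma(\mathcal O_K)$ is a lattice in $E=\R^s\times\C^t\subset\C^n$. Let $U$ be a group of totally positive units which is mapped isomorphically onto a lattice in $\R^s$ by $u\mapsto(\log\sigma_j(u))_{j\leq s}$. We let $\Lambda$ act on $Y=\mathbb H^s\times\C^t$ by translation, where $\mathbb H$ is the upper half-plane, and we let $u\in U$ multiply the $j$th coordinate by $\sigma_j(u)$. Oeljeklaus and Toma \cite{OeTo05} showed that $\Gamma=U\ltimes\Lambda$ acts freely and properly discontinuously, and that $X=Y/\Gamma$ is a compact non-K\"ahler manifold. When $s=t=1$, this is one of the surfaces of Inoue \cite{Ino74}.

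A domain $\Omega\subset X$, i.e., a connected open set, is locally Stein if every point of $X$ has a neighborhood whose intersection with $\Omega$ is Stein. We study the Levi problem in this setting:

\begin{question}
\label{q:levi}
Which locally Stein domains in an Oeljeklaus-Toma manifold are Stein?
\end{question}

In a Stein manifold, every locally Stein domain is Stein by the theorem of Docquier and Grauert \cite{DoGr60}. Grauert showed that this fails in complex tori \cite{Gra63}. Hirschowitz explained this failure for compact manifolds whose tangent bundle is generated by holomorphic vector fields \cite{Hir74,Hir75}: there, every locally Stein domain has a plurisubharmonic exhaustion, and the only obstruction to being Stein is a relatively compact integral curve of such a field. See \cite{GMO13} and \cite{Sib18} for further developments. Without vector fields, even the exhaustion is in doubt. Diederich and Forn{\ae}ss constructed a smoothly bounded pseudoconvex domain in a compact manifold which has none \cite{DiFo82}.

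Among non-K\"ahler manifolds which are not homogeneous, Hopf surfaces have received the most attention. Levenberg and Yamaguchi classified the non-Stein pseudoconvex domains with real analytic boundary in diagonal Hopf surfaces \cite{LeYa15}. Miebach extended their work using the methods of Hirschowitz \cite{Mie14}, and Ivashkovych, Miebach, and Shevchishin recently treated all locally Stein domains in non-diagonal primary Hopf surfaces \cite{IMS26}. These arguments depend on holomorphic vector fields. An Oeljeklaus-Toma manifold has no such fields except zero \cite{OeTo05}, and it has no divisors \cite{BaOe15}. We will see that the arithmetic of $K$ provides a substitute.

We need some terminology to state our results. Write points of $Y$ as $p=x+iy$, where $x\in E$ and $y\in\R_+^s$. The map $p\mapsto y$ induces a fibration
\[
  \pi:X\rightarrow\R_+^s/U
\]
whose fibers are copies of the real torus $T=E/\Lambda$. A \emph{fiber} will always mean a fiber of $\pi$, and we call $\Omega$ \emph{saturated} if it is a union of fibers. Let $\tO$ be the preimage of $\Omega$ in $Y$, and set $W=\{0\}\times\C^t$. We call $\Omega$ \emph{ruled} if some component $D$ of $\tO$ satisfies
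\begin{equation}
\label{eq:ruled}
  D+\C v=D\quad\text{for some }v\in W\setminus\{0\}.
\end{equation}
Since $\Gamma$ permutes the components transitively, every component then has this property, with its own $v$. Saturated domains are ruled. Finally, $\Omega$ has \emph{continuous boundary} if, near each of its boundary points in $Y$, the set $\tO$ is the region above the graph of a continuous function in suitable real linear coordinates. Every Lipschitz domain has this property.

Our main result is the following:

\begin{thm}
\label{thm:main}
Let $X$ be an Oeljeklaus-Toma manifold and let $\Omega\subset X$ be a locally Stein domain. Suppose that at least one of the following holds:
\begin{enumerate}
  \item $\Omega$ has continuous boundary,
  \item $\partial\Omega$ contains no fiber, or
  \item $s=1$.
\end{enumerate}
Then $\Omega$ is Stein if and only if it is not ruled. Furthermore, if $\Omega$ is not saturated, then it has a continuous plurisubharmonic exhaustion function.
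\end{thm}

When $K$ has only one complex place, the exceptions can be listed explicitly.

\begin{cor}
\label{cor:one_place}
Under the hypotheses of Theorem \ref{thm:main}, suppose that $t=1$. Then either $\Omega$ is Stein, or $\Omega=\pi^{-1}(G)$ for a domain $G\subset\R_+^s/U$ whose preimage in $\R_+^s$ has convex components.
\end{cor}

We will see in Section \ref{sec:ruled_examples} that the conclusion of Corollary \ref{cor:one_place} fails whenever $t\geq2$. The list of hypotheses in Theorem \ref{thm:main} cannot simply be deleted either:

\begin{thm}
\label{thm:example}
There is an Oeljeklaus-Toma manifold with $s=t=4$ containing a locally Stein domain which is not ruled and has no continuous plurisubharmonic exhaustion function. In particular, this domain is not Stein.
\end{thm}

Our exhaustion function measures the largest polydisc in $\tO$ with a given center, where the size of a polydisc is the volume of its slice parallel to $E$. Units have norm one, so this size is invariant under $\Gamma$. The difficulty is that a large polydisc may be long and thin, so that its center is close to the boundary. The norm of a nonzero algebraic integer is at least one in absolute value, and this forces such a polydisc to occupy a fixed proportion of a fiber. Pseudoconvexity then severely restricts where these polydiscs can accumulate.

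We leave open whether Corollary \ref{cor:one_place} holds for every locally Stein domain when $t=1$ and $s\geq2$. By Theorem \ref{thm:main}, a counterexample would need an irregular boundary containing an entire fiber.

In Section \ref{sec:fibers}, we collect the facts that we need about the torus $T$. Section \ref{sec:polydiscs} contains the key result on long polydiscs. In Section \ref{sec:boundary}, we reduce the first hypothesis of Theorem \ref{thm:main} to the second. We construct the exhaustion in Section \ref{sec:exhaustion}, and we prove Theorem \ref{thm:main} and Corollary \ref{cor:one_place} in Section \ref{sec:proof}. Section \ref{sec:examples} contains our examples, including the proof of Theorem \ref{thm:example}.

\section{The Geometry of the Fibers}
\label{sec:fibers}

Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$. Set $m_j=1$ for $j\leq s$ and $m_j=2$ for $j>s$. Since $\prod_j|\sigma_j(a)|^{m_j}$ is the absolute value of the norm of $a\in K$, we have
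\begin{equation}
\label{eq:norm}
  \prod_{j=1}^n|\sigma_j(u)|^{m_j}=1\quad(u\in U),\qquad
  \prod_{j=1}^n|\lambda_j|^{m_j}\geq1\quad(\lambda\in\Lambda\setminus\{0\}).
\end{equation}
For $r\in\R^n$, we write $\mu(r)=\sum_jm_jr_j$. The density statement in the next lemma is familiar in the study of these manifolds (compare \cite{OeTo05} and \cite{OrVe11}).

\begin{lem}
\label{lem:equidistribution}
Fix $k>s$.
\begin{enumerate}
  \item For $\chi\in C(T)$, the mean of $\chi$ over the circle $\{x+\zeta e_k:|\zeta|=\rho\}$ converges to the mean of $\chi$ over $T$ as $\rho\rightarrow\infty$, uniformly in $x$. In particular, $\C e_k+\Lambda$ is dense in $E$.
  \item Let $x_\nu\in E$, and let $r_\nu\in\R^n$ satisfy $r_{\nu,k}\rightarrow\infty$ and $\mu(r_\nu)=-C$ for a fixed $C>0$. Set
  \[
    Q_\nu=\{x\in E:|x_j|\leq\tfrac12e^{r_{\nu,j}}\text{ for all }j\},
    \qquad F_\nu=x_\nu+Q_\nu+\Lambda.
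  \]
  Then there is $c>0$ such that $|F_\nu\cap N|\rightarrow c|N|$ for every bounded measurable set $N\subset E$, where $|\cdot|$ is Lebesgue measure on $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The characters of $T$ are
\[
  x\mapsto\exp\Big(2\pi i\sum_{j=1}^nm_j\re(\sigma_j(\xi)x_j)\Big),
\]
where $\xi\in K$ belongs to the dual of $\mathcal O_K$ for the trace form. If $\xi\neq0$, then $\sigma_k(\xi)\neq0$. Hence the mean of a nontrivial character over a circle or disc parallel to $\C e_k$ tends to zero as the radius tends to infinity, uniformly in the center. Approximation by trigonometric polynomials gives us (1).

A difference $x$ of two points of $Q_\nu$ satisfies $\prod_j|x_j|^{m_j}\leq e^{-C}<1$, so $Q_\nu$ injects into $T$ by \eqref{eq:norm}. Its volume is $(\pi/4)^te^{-C}$. The indicator function of $F_\nu/\Lambda$ therefore has a mean $c>0$ which is independent of $\nu$. Its other Fourier coefficients tend to zero, since $Q_\nu$ is a product whose $k$th factor is a disc with radius tending to infinity. These indicator functions thus converge weakly to $c$ in $L^2(T)$, which proves (2).
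\end{proof}

\begin{lem}
\label{lem:ruled}
A ruled domain $\Omega\subset X$ is not Stein. If \eqref{eq:ruled} holds with $v=e_k$ for some $k>s$, then $\Omega$ is saturated.
\end{lem}

\begin{proof}
Let $V$ be the identity component of the closure of $\C v+\Lambda$. This is a real subspace of $E$ with compact image in $T$. Fix $p\in D$. Every $x\in V$ can be written as $a+\zeta v+\lambda$, where $\lambda\in\Lambda$ and $a$ is so small that $p+a\in D$. Then $p+x\in D+\lambda\subset\tO$. Since $V$ is connected, $D+V=D$. The image of $p+\C v$ is thus a nonconstant entire curve in a compact subset of $\Omega$, which is impossible in a Stein manifold. If $v=e_k$, then $V=E$ by Lemma \ref{lem:equidistribution}.
\end{proof}

\section{Inscribed Polydiscs}
\label{sec:polydiscs}

Until the end of Section \ref{sec:proof}, $\Omega\subset X$ is a locally Stein domain. The open set $\tO$ is locally Stein in the Stein manifold $Y$, so it is pseudoconvex in $\C^n$ by \cite{DoGr60}. For $k>s$, define the Hartogs radius
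\begin{equation}
\label{eq:radius}
  R_k(p)=\sup\{\rho>0:p+\zeta e_k\in\tO\text{ whenever }|\zeta|<\rho\}.
\end{equation}
Pseudoconvexity implies that $-\log R_k$ is plurisubharmonic or identically $-\infty$ on each component of $\tO$. By Lemma \ref{lem:ruled}, the second case occurs only when $\Omega$ is saturated.

Let $P(p,r)$ denote the closed polydisc with center $p$ and radii $e^{r_1},\ldots,e^{r_n}$.

\begin{prop}
\label{prop:polydiscs}
Suppose that $\Omega$ is not saturated. Let $P(p_\nu,r_\nu)\subset\tO$, where $p_\nu\rightarrow p\in Y$ and $\mu(r_\nu)$ is bounded below. If the sequence $\{r_\nu\}$ is unbounded, then the fiber through the image of $p$ is contained in $\partial\Omega$.
\end{prop}

\begin{proof}
Write $p_\nu=x_\nu+iy_\nu$, and let $y^0=\lim y_\nu$. Since the polydiscs lie in $Y$, the numbers $r_{\nu,j}$ are bounded above for $j\leq s$. If this were also true for $j>s$, the lower bound for $\mu(r_\nu)$ would make $\{r_\nu\}$ bounded. We may therefore pass to a subsequence on which $r_{\nu,k}\rightarrow\infty$ for some $k>s$. After decreasing $r_{\nu,1}$, we may also assume that $\mu(r_\nu)=-C$ for a fixed $C>0$.

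Let $F_\nu$ be as in Lemma \ref{lem:equidistribution}. Since $\tO$ is invariant under $\Lambda$, we have $F_\nu+iy_\nu\subset\tO$ and
\begin{equation}
\label{eq:large_radius}
  R_k\geq\tfrac12e^{r_{\nu,k}}\quad\text{on }F_\nu+iy_\nu.
\end{equation}
Each nonempty open subset of $E$ meets $F_\nu$ for large $\nu$, so $E+iy^0$ lies in the closure of $\tO$. It remains to show that it does not meet $\tO$.

Suppose that $q=x^0+iy^0\in\tO$. Choose $a>0$ so that the closed polydisc about $q$ with all radii $2a$ lies in $\tO$. Choose a constant $A$ so that $\psi=-\log R_k-A$ is nonpositive on this polydisc. Since $\psi$ is finite almost everywhere, we may fix $q'$ with $\psi(q')>-\infty$ and
\[
  |q_j'-q_j-ia/2|<a/8\quad(j\leq s),\qquad
  |q_j'-q_j|<a/2\quad(j>s).
\]
Take $\nu$ so large that $|y_\nu-y^0|<a/8$. For $j\leq s$, consider the half-disc
\[
  \{\zeta:|\zeta-x_j^0-iy_{\nu,j}|<a,\ \im\zeta>y_{\nu,j}\}.
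\]
On the middle half of its diameter, harmonic measure at $q_j'$ has density bounded below by a positive constant independent of $\nu$. For $j>s$, consider normalized area measure on the disc of radius $a$ about $q_j'$. We apply the sub-mean value inequality for these measures one variable at a time. Since $\psi\leq0$, we obtain
\[
  \psi(q')\leq c'\int_N\psi(x+iy_\nu)\,dx,
  \qquad N=\{x\in E:|x_j-x_j^0|<a/2\text{ for all }j\},
\]
where $c'>0$ is independent of $\nu$. By \eqref{eq:large_radius}, the integrand tends to $-\infty$ uniformly on $F_\nu\cap N$. Since $|F_\nu\cap N|\rightarrow c|N|>0$, this contradicts the choice of $q'$.
\end{proof}

\begin{cor}
\label{cor:no_fiber}
If $\Omega$ contains a fiber, then $\Omega$ is saturated.
\end{cor}

\begin{proof}
Fibers are compact, so $\Omega$ also contains all nearby fibers. Hence $\tO$ contains polydiscs with a fixed center, with the first $s$ radii fixed, and with the last $t$ radii arbitrarily large. If $\Omega$ were not saturated, this would contradict Proposition \ref{prop:polydiscs}.
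\end{proof}

\section{Fibers in the Boundary}
\label{sec:boundary}

If a continuous boundary contains a fiber, each small piece of the fiber can be translated into the domain. We will use analytic discs to average the directions of these translations.

\begin{prop}
\label{prop:boundary}
If $\Omega$ has continuous boundary and $\partial\Omega$ contains a fiber, then $\Omega$ is saturated.
\end{prop}

\begin{proof}
Suppose that $E+iy^0\subset\partial\tO$. Each point of this set has a neighborhood $N$ and a vector $v\in\C^n$ such that $p+\tau v\in\tO$ whenever $p\in N$ lies in the closure of $\tO$ and $\tau>0$ is less than some fixed constant. Using the compactness of $T$, we obtain finitely many such vectors $v_1,\ldots,v_L$, together with a smooth partition of unity $\chi_1,\ldots,\chi_L$ on $T$ subordinate to the corresponding neighborhoods. We may assume that no $\chi_l$ vanishes identically. Define $b_l\in\R^s$ by $v_l-ib_l\in E$.

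There is $\delta>0$ such that
\begin{equation}
\label{eq:push}
  x'+iy^0+i\sum_{l=1}^L\tau_lb_l\in\tO
\end{equation}
whenever $x,x'\in E$ satisfy $|x-x'|<\delta$, the numbers $\tau_l\in[0,\delta)$ are not all zero, and $\tau_l=0$ if $\chi_l(x)=0$. Indeed, this point has the form $x''+iy^0+\sum_l\tau_lv_l$ with $x''\in E$ close to $x$, and we may apply the translations one after another.

By Lemma \ref{lem:equidistribution}, we may fix $\rho>0$ so that each of the functions
\[
  a_l(x)=\frac1{2\pi}\int_0^{2\pi}\chi_l(x+\rho e^{i\theta}e_n)\,d\theta
\]
has a positive lower bound on $E$. Given $x\in E$ and $0\leq r\leq\rho$, let $h_r$ be the holomorphic map from the unit disc to $\C^s\times\{0\}$ which satisfies $\re h_r(0)=0$ and
\[
  \im h_r(\zeta)=\sum_{l=1}^L\frac{\chi_l(x+r\zeta e_n)}{a_l(x)}\,b_l
  \quad\text{when }|\zeta|=1.
\]
The boundary data are bounded in $C^1$, uniformly in $x$ and $r$, and depend continuously on $r$ in that norm. The maps $h_r$ are therefore uniformly bounded and jointly continuous in $(r,\zeta)$ for $|\zeta|\leq1$. Set
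\[
  f_r(\zeta)=x+r\zeta e_n+iy^0+\epsilon h_r(\zeta).
\]
For some $\epsilon>0$ independent of $x$, \eqref{eq:push} shows that the boundaries of all of these discs lie in $\tO$. The disc $f_0$ is constant. By the continuity principle, every $f_r$ maps the closed disc into $\tO$. In particular,
\[
  f_\rho(0)=x+iy^0+i\epsilon\sum_{l=1}^Lb_l\in\tO
\]
for every $x\in E$. Thus $\Omega$ contains a fiber, and Corollary \ref{cor:no_fiber} applies.
\end{proof}

\section{A Plurisubharmonic Exhaustion}
\label{sec:exhaustion}

We will use Kiselman's minimum principle \cite{Kis78} in the following form. Let $\mathcal T\subset\C^n\times\C^m$ be a pseudoconvex open set whose slices $\{\eta:(p,\eta)\in\mathcal T\}$ are connected and invariant under translation by $i\R^m$. If $f$ is plurisubharmonic on $\mathcal T$ and independent of $\im\eta$, then $p\mapsto\inf_\eta f(p,\eta)$ is plurisubharmonic or identically $-\infty$ on each component of the projection of $\mathcal T$.

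\begin{prop}
\label{prop:exhaustion}
Suppose that $\Omega$ is not saturated and $\partial\Omega$ contains no fiber. Then
\begin{equation}
\label{eq:Phi}
  \Phi(p)=\inf\{-\mu(r):P(p,r)\subset\tO\}
\end{equation}
descends to a continuous plurisubharmonic exhaustion function on $\Omega$.
\end{prop}

\begin{proof}
The group $\Gamma$ maps polydiscs to polydiscs, and it preserves $\mu(r)$ by \eqref{eq:norm}. Hence $\Phi$ is invariant. The open set
\[
  \mathcal T=\{(p,\eta)\in\C^n\times\C^n:P(p,\re\eta)\subset\tO\}
\]
is the intersection of the preimages of $\tO$ under the holomorphic maps $(p,\eta)\mapsto(p_j+\theta_je^{\eta_j})_{j\leq n}$, where $\theta$ ranges over the closed unit polydisc. It is therefore pseudoconvex. Its slices are connected, because we may always decrease the radii of an inscribed polydisc. Proposition \ref{prop:polydiscs}, applied with a fixed center, shows that $\Phi$ is finite. The minimum principle for $f=-\mu(\re\eta)$ now shows that $\Phi$ is plurisubharmonic.

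Suppose that $p_\nu\in\tO$, $\Phi(p_\nu)<C$, and $p_\nu\rightarrow p\in Y$. Choose $P(p_\nu,r_\nu)\subset\tO$ with $\mu(r_\nu)>-C$. By Proposition \ref{prop:polydiscs}, the sequence $\{r_\nu\}$ is bounded, so we may assume that it converges to some $r$. If $r_j'<r_j$ for all $j$, then $P(p,r')\subset P(p_\nu,r_\nu)$ for large $\nu$. Consequently $p\in\tO$ and $\Phi(p)\leq C$. It follows that every set $\{\Phi\leq C\}$ is closed in $Y$. Thus $\Phi$ is lower semicontinuous, and the images of these sets in $X$ are compact subsets of $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

In the next two lemmas, we assume that $\Omega$ is not ruled and that $\Phi$ is any continuous plurisubharmonic exhaustion function on $\Omega$. We also write $\Phi$ for its lift to $\tO$, and we set $\Omega_c=\{\Phi<c\}\subset\Omega$. The form
\[
  \omega=-i\ddbar\sum_{j=1}^s\log y_j,
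\]
used by Ornea and Verbitsky in \cite{OrVe11}, descends to $X$. It is semipositive, and its kernel is $W$. We first find plurisubharmonic functions whose Hessians dominate $\omega$.

\begin{lem}
\label{lem:transverse}
For every $c$, there is a continuous function $\Psi$ on $\Omega_c$ such that $i\ddbar\Psi\geq\omega$ in the sense of currents.
\end{lem}

\begin{proof}
For $a\geq c$ and $k>s$, let $R_k^a$ be the radius \eqref{eq:radius} for the pseudoconvex open set $\tO_a=\{p\in\tO:\Phi(p)<a\}$. This radius is locally bounded. Otherwise, the set $\{\Phi\leq a\}$, which is closed in $Y$, would contain a line parallel to $\C e_k$. Then $\Omega$ would contain a fiber by Lemma \ref{lem:equidistribution}, and would be ruled by Corollary \ref{cor:no_fiber}. On $\tO_c$, we may therefore define
\[
  \Psi=-2\sum_{k>s}\int_c^{c+1}\log R_k^a\,da-\sum_{j\leq s}\log y_j.
\]
A unit $u$ multiplies $R_k^a$ by $|\sigma_k(u)|$ and $y_j$ by $\sigma_j(u)$, so $\Psi$ is invariant under $\Gamma$ by \eqref{eq:norm}.

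If $p_\nu\rightarrow p$ in $\tO_c$ and $b>a$, then
\[
  R_k^a(p)\leq\liminf R_k^a(p_\nu)\leq\limsup R_k^a(p_\nu)\leq R_k^b(p).
\]
Since $a\mapsto R_k^a(p)$ is monotone, we have $R_k^a(p_\nu)\rightarrow R_k^a(p)$ for all but countably many $a$. By dominated convergence, $\Psi$ is continuous. Each $-\log R_k^a$ is plurisubharmonic, so $i\ddbar\Psi\geq\omega$.
\end{proof}

For the remaining directions, we pass to $\tO/\Lambda$, where translations are available, and use an argument of Hirschowitz \cite{Hir75}. We write $\Delta_v=\sum_{j,k}v_j\bar v_k\,\partial^2/\partial p_j\partial\bar p_k$.

\begin{lem}
\label{lem:leafwise}
For every $c$, there is a smooth function $g$ on $\Omega_c$ whose complex Hessian is positive definite on $W$.
\end{lem}

\begin{proof}
The function $\varphi=\Phi+\sum_{j\leq s}(y_j-\log y_j)$ is a continuous plurisubharmonic exhaustion of $\tO/\Lambda$. Fix a component $D'$ of $\tO/\Lambda$ and $v\in W\setminus\{0\}$. Let $S$ be the set of all $p\in D'$ which lie in the support of the measure $\Delta_vh$ for some continuous plurisubharmonic function $h$ on $D'$. We claim that $S=D'$.

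If $S$ were empty, then $e^\varphi$ would be harmonic along every line parallel to $\C v$. The logarithm of a positive harmonic function is subharmonic only when the function is locally constant. Thus $\varphi$ would be locally constant along these lines. Since $\varphi$ is an exhaustion, the lines could never leave $D'$, and $\Omega$ would be ruled. Hence $S$ is nonempty.

Given $b$, choose $\epsilon>0$ so that translations of length less than $\epsilon$ map $D'\cap\{\varphi\leq b+1\}$ into $D'$. Suppose that $p\in D'$, $\varphi(p)<b$, $|a|<\epsilon$, and $p+a\in\supp\Delta_vh$. For large $A$, the function
\[
  \max\{h(\cdot+a),A(\varphi-b)\}
\]
on $D'\cap\{\varphi\leq b+1\}$ extends by $A(\varphi-b)$ to a continuous plurisubharmonic function on $D'$, and it equals $h(\cdot+a)$ near $p$. Therefore $p\in S$. It follows that $S$ is open and closed, which proves the claim.

Let $L\subset\tO/\Lambda$ be compact. Given $p\in L$ and a unit vector $v\in W$, choose $h$ as in the claim and extend it by zero to the other components. Convolve $h$ with a nonnegative mollifier which is positive at the origin and has small support. We obtain a smooth plurisubharmonic function near $L$ on which $\Delta_v$ is positive at $p$. By compactness, some finite sum $f$ of these functions has a Hessian which is positive definite on $W$ at every point of $L$.

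Choose a nonnegative $\chi\in C_c^\infty(\R_+^s)$ which is positive somewhere on every orbit of $U$. Apply the preceding construction to $L=\{\Phi\leq c,\ y\in\supp\chi\}$, and set
\[
  g=\sum_{u\in U}(\chi(y)f)\circ u
\]
on $\tO_c/\Lambda$. The sum is locally finite and invariant under $U$. Since $y$ is constant in the directions of $W$, the function $g$ has the required property.
\end{proof}

We can now prove Theorem \ref{thm:main}. Suppose first that $\Omega$ is not saturated. By Proposition \ref{prop:boundary}, hypothesis (1) implies hypothesis (2), and under (2) Proposition \ref{prop:exhaustion} provides an exhaustion. The remaining case is that $s=1$ and $\partial\Omega$ contains a fiber. The complement of this fiber is biholomorphic to $\{a<y<b\}/\Lambda$ for some $0<a<b<\infty$. This identifies $\Omega$ with a relatively compact domain in $\C^n/\Lambda$ whose preimage in $\C^n$ is pseudoconvex. The negative logarithm of the Euclidean distance to its boundary is then a continuous plurisubharmonic exhaustion. This proves the last assertion of the theorem.

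Ruled domains are not Stein by Lemma \ref{lem:ruled}. If $\Omega$ is not ruled, then it is not saturated, so we have an exhaustion $\Phi$. For each positive integer $c$, let $\Psi$ and $g$ be given by Lemmas \ref{lem:transverse} and \ref{lem:leafwise} on $\Omega_{c+3}$. Since the kernel of $\omega$ is $W$, we have $i\ddbar g+A\omega>0$ on $\{\Phi\leq c+2\}$ when $A$ is large. Hence $f_c=g+A\Psi$ is continuous and strictly plurisubharmonic on $\Omega_{c+2}$. After adding a constant, we may assume that $0\leq f_c<A'$ on $\{\Phi\leq c+1\}$ for some $A'$. The function $\max\{f_c,A'(\Phi-c)\}$ on this set extends by $A'(\Phi-c)$ to a nonnegative continuous plurisubharmonic function $F_c$ on $\Omega$, and $F_c=f_c$ on $\Omega_c$. If $\epsilon_c>0$ decreases rapidly enough, then
\[
  \Phi+\sum_{c=1}^\infty\epsilon_cF_c
\]
is a continuous strictly plurisubharmonic exhaustion. A complex manifold with such an exhaustion is Stein by Narasimhan's theorem \cite{Nar62}, and the proof is complete.

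When $t=1$, we have $W=\C e_n$, so every ruled domain is saturated by Lemma \ref{lem:ruled}. Each component of $\tO$ is then the product of $\C$ with a pseudoconvex tube domain in $\C^s$. Such a tube has a convex base, and Corollary \ref{cor:one_place} follows.

\section{Examples}
\label{sec:examples}

Both examples use the same observation. If $D\subset Y$ is a pseudoconvex open set whose translates under $\Gamma$ are pairwise equal or disjoint, then the union of these translates is pseudoconvex. Each component of the image of $D$ in $X$ is therefore locally Stein.

\subsection{Ruled Domains}
\label{sec:ruled_examples}

Suppose that $t\geq2$, and choose $v\in W\setminus\{0\}$ with $\sum_{k>s}v_k=0$. The character of $T$ corresponding to $\xi=1$ is trivial on $\C v$, so the subspace $V$ in the proof of Lemma \ref{lem:ruled} is a proper subspace of $E$. The image of $\Lambda$ in $E/V$ is discrete. Fix $y^0\in\R_+^s$, and let $D$ be the Euclidean $\epsilon$-neighborhood of $V+iy^0$. This set is convex, and for small $\epsilon$ its distinct translates under $\Gamma$ have disjoint closures. Its image is a locally Stein domain with real analytic boundary which is ruled but not saturated.

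\subsection{Proof of Theorem \ref{thm:example}}

The obstruction in this example is of the kind found by Coeur\'e and Loeb in their counterexample to the Serre problem \cite{CoLo85}; see also Zaffran's study of bundles over annuli \cite{Zaf08}. Our task is to realize it in an open subset of $X$.

Let $K_0$ be a totally real cubic field with embeddings $\tau_1,\tau_2,\tau_3$. By Dirichlet's unit theorem, there is a unit $u\in K_0$ such that
\[
  \tau_1(u)=\alpha>1,\qquad\tau_2(u)=\alpha^{-\beta_2},\qquad\tau_3(u)=\alpha^{-\beta_3},
\]
where $\beta_2,\beta_3>0$ and $\beta_2+\beta_3=1$. Choose $a\in K_0$ which is positive under $\tau_1$ and negative under $\tau_2$ and $\tau_3$, and set $K=K_0(\sqrt2,\sqrt a)$. This field has four real places over $\tau_1$ and two complex places over each of $\tau_2$ and $\tau_3$. Thus $s=t=4$. The real logarithms of the totally positive units of $K$ span $\R^4$, so we may choose $U$ with a basis containing $u$.

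Write points of $Y$ as $(z,w_2,w_3)\in\mathbb H^4\times\C^2\times\C^2$, and let $\one$ denote a vector with all entries equal to one. Then
\[
  u(z,w_2,w_3)=(\alpha z,\alpha^{-\beta_2}w_2,\alpha^{-\beta_3}w_3).
\]
The real span of $\sigma(\mathcal O_{K_0})$ is $V=\R\one\times\R\one\times\R\one$. In particular, $V/(V\cap\Lambda)$ is compact, and the image of $\Lambda$ in $E/V$ is discrete.

Fix $\vartheta$ with $\pi/2<\vartheta<\pi/(2\max\{\beta_2,\beta_3\})$, and note that $\vartheta<\pi$. Write $\zeta=z_1-z_4$. For small $\epsilon>0$, define $D\subset Y$ by
\begin{gather}
\label{eq:D1}
  y_j<(1+\epsilon)y_l\quad(1\leq j,l\leq4),\qquad\zeta\neq0,\qquad|\arg\zeta|<\vartheta,\\
\label{eq:D2}
  |z_2-z_4-i\zeta|+|z_3-z_4|<\epsilon|\zeta|,\\
\label{eq:D3}
  \dist(w_k,\R\one)<\epsilon\re\zeta^{-\beta_k}\quad(k=2,3).
\end{gather}
The right-hand side of \eqref{eq:D3} is positive by our choice of $\vartheta$. Conditions \eqref{eq:D1} define a pseudoconvex set. After dividing \eqref{eq:D2} by $|\zeta|$, we see that the other conditions define sublevel sets of plurisubharmonic functions on it. Hence $D$ is pseudoconvex. It is invariant under $u$ and under translation by $V$.

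We claim that, for small $\epsilon$, every $\gamma\in\Gamma$ with $\gamma D\cap D\neq\emptyset$ belongs to $\Gamma_0=\langle u\rangle\ltimes(V\cap\Lambda)$. The real logarithms embed $U/\langle u\rangle$ as a lattice in $\R^4/\R\one$, so \eqref{eq:D1} forces the linear part of $\gamma$ to be a power of $u$. It remains to consider $p\in D$ and $p'=p+\lambda\in D$ with $\lambda\in\Lambda$. Let $\zeta$ and $\zeta'$ be the corresponding values of $z_1-z_4$. After applying a power of $u$, we may assume that $1\leq|\zeta|<\alpha$. The points $p$ and $p'$ have the same $y$, so $\im\zeta=\im\zeta'$. By \eqref{eq:D2}, we have $|y_2-y_4-\re\zeta|<\epsilon|\zeta|$, and likewise for $\zeta'$. Therefore
\[
  |\zeta-\zeta'|<\epsilon(|\zeta|+|\zeta'|).
\]
Together with \eqref{eq:D2} and \eqref{eq:D3}, this gives $\dist(\lambda,V)=O(\epsilon)$. Hence $\lambda\in V$, proving the claim.

For $A$ sufficiently large, the map
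\[
  \iota(\zeta,\eta)=(\eta+\zeta,\eta+i\zeta,\eta,\eta,0,0)
\]
sends the pseudoconvex domain $S=\{\zeta\neq0,\ |\arg\zeta|<\vartheta,\ \im\eta>A|\zeta|\}$ into $D$. Let $\Omega$ be the image in $X$ of the component of $D$ containing $\iota(S)+V$. This domain is locally Stein. It is not ruled, because \eqref{eq:D3} bounds the imaginary parts of $w_2$ and $w_3$ when $z$ is fixed.

Suppose that $\varphi$ is a continuous plurisubharmonic exhaustion of $\Omega$, and use the same letter for its lift. Set
\[
  f(\zeta,\eta)=\max_{x\in V}\varphi(\iota(\zeta,\eta)+x).
\]
This is a maximum over a compact torus, so $f$ is continuous and plurisubharmonic on $S$. It is bounded below, independent of $\re\eta$, and satisfies
\begin{equation}
\label{eq:periodic}
  f(\alpha\zeta,\alpha\eta)=f(\zeta,\eta).
\end{equation}
The function $y_4/|\zeta|$ is invariant under $\Gamma_0$, so it descends to a continuous function on $\Omega$. Consequently, the image of $\iota(1,i\tau)$ leaves every compact subset of $\Omega$ as $\tau\rightarrow\infty$. The convex function $\tau\mapsto f(1,i\tau)$ thus tends to infinity, and so it grows at least linearly. For small $\delta>0$, the function
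\[
  g(\zeta)=\inf_{\tau>A|\zeta|}\big(f(\zeta,i\tau)-\delta\tau\big)
\]
therefore satisfies $g(1)>-\infty$. By the minimum principle, $g$ is subharmonic on the sector $|\arg\zeta|<\vartheta$.

Since $\vartheta>\pi/2$, continuity and \eqref{eq:periodic} show that $f(\zeta,2iA|\zeta|)$ is bounded for $\re\zeta\geq0$, $\zeta\neq0$. Hence $g(\zeta)\leq C-2A\delta|\zeta|$ on this set. In particular, $g$ is bounded above on the right half-plane, and the Poisson inequality gives
\[
  g(1)\leq\frac1\pi\int_{-\infty}^{\infty}\frac{C-2A\delta|\tau|}{1+\tau^2}\,d\tau=-\infty.
\]
This contradiction proves Theorem \ref{thm:example}.

\begin{thebibliography}{99}

\bibitem{BaOe15}
L.~Battisti and K.~Oeljeklaus, \emph{Holomorphic line bundles over domains in Cousin groups and the algebraic dimension of OT-manifolds}, arXiv:1306.3047.

\bibitem{CoLo85}
G.~Coeur\'e and J.-J.~Loeb, \emph{A counterexample to the Serre problem with a bounded domain of $\C^2$ as fiber}, Ann. of Math. (2) \textbf{122} (1985), 329--334.

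\bibitem{DiFo82}
K.~Diederich and J.~E.~Forn{\ae}ss, \emph{A smooth pseudoconvex domain without pseudoconvex exhaustion}, Manuscripta Math. \textbf{39} (1982), 119--123.

\bibitem{DoGr60}
F.~Docquier and H.~Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960), 94--123.

\bibitem{GMO13}
B.~Gilligan, C.~Miebach, and K.~Oeljeklaus, \emph{Pseudoconvex domains spread over complex homogeneous manifolds}, arXiv:1204.1163.

\bibitem{Gra63}
H.~Grauert, \emph{Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. \textbf{81} (1963), 377--391.

\bibitem{Hir74}
A.~Hirschowitz, \emph{Pseudoconvexit\'e au-dessus d'espaces plus ou moins homog\`enes}, Invent. Math. \textbf{26} (1974), 303--322.

\bibitem{Hir75}
A.~Hirschowitz, \emph{Le probl\`eme de L\'evi pour les espaces homog\`enes}, Bull. Soc. Math. France \textbf{103} (1975), 191--201.

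\bibitem{Ino74}
M.~Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{IMS26}
S.~Ivashkovych, C.~Miebach, and V.~Shevchishin, \emph{The Levi problem over generalized Hirzebruch manifolds}, arXiv:2603.08247.

\bibitem{Kis78}
C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{LeYa15}
N.~Levenberg and H.~Yamaguchi, \emph{Pseudoconvex domains in the Hopf surface}, arXiv:1205.3346.

\bibitem{Mie14}
C.~Miebach, \emph{Pseudoconvex non-Stein domains in primary Hopf surfaces}, arXiv:1306.5595.

\bibitem{Nar62}
R.~Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. \textbf{146} (1962), 195--216.

\bibitem{OeTo05}
K.~Oeljeklaus and M.~Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 161--171.

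\bibitem{OrVe11}
L.~Ornea and M.~Verbitsky, \emph{Oeljeklaus-Toma manifolds admitting no complex subvarieties}, arXiv:1009.1101.

\bibitem{Sib18}
N.~Sibony, \emph{Levi problem in complex manifolds}, arXiv:1610.07768.

\bibitem{Zaf08}
D.~Zaffran, \emph{Holomorphic functions on bundles over annuli}, Math. Ann. \textbf{341} (2008), 717--733.

\end{thebibliography}
\end{document}
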